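\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\capac}{\mathrm{cap}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tp}[1]{#1^{\mathtt{t}}}
\newcommand{\CHG}{\mathrm{CHG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Louidor--Marcus Lower Bound on Capacities of
Symmetric $2$-Dimensional Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Louidor and Marcus
(\emph{IEEE Trans.\ Inform.\ Theory}, 2010) that bounds the capacity of a
$2$-dimensional constraint with symmetric strips from below in terms of two
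Perron eigenvalues. The matrices and the bound are theirs, but the test vector
in the Rayleigh quotient is different. With this vector, a single identity
replaces the two boundary estimates that make up most of the original proof.
The argument treats edge-constrained and vertex-constrained strips alike and
needs no finite-type assumption. Their formula for the capacity of a
multidimensional bounded-charge constraint is also recovered, by a short
induction.
\end{abstract}
\begin{center}
{\bf Index-terms:} Capacity, constrained systems, Rayleigh quotient, transfer matrix.
\end{center}

\section{Introduction.}

Let $\Sigma$ be a finite alphabet. A \emph{$1$-dimensional constraint} is the
set of words that can be read along the paths of some finite directed graph
with edge labels in $\Sigma$, called its \emph{presentation}. An example from
data storage is $\CHG(b)$, the set of words over $\{+1,-1\}$ in which every
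block of consecutive letters has sum between $-b$ and $b$.

By a \emph{$D$-dimensional constraint} we shall mean any set $S$ of finite
rectangular $D$-dimensional arrays over $\Sigma$ that contains the contiguous
subarrays of its members. This includes the constraints of~\cite{LM}, which are
further required to be presented by graphs. For $1$-dimensional constraints $T$
and $U$, the \emph{axial product} $T\otimes U$ consists of the arrays with
columns in $T$ and rows in $U$. Similarly, $T^{\otimes D}$ consists of the
$D$-dimensional arrays whose axis-parallel lines all lie in $T$. Writing
$S_{m_1\times\cdots\times m_D}$ for the set of arrays in $S$ of the indicated
size, the \emph{capacity} of $S$ is
\begin{equation}\label{eq:cap}
\capac(S)=\lim_{m\to\infty}\frac{\log|S_{m\times\cdots\times m}|}{m^D}
=\inf_{m_1,\ldots,m_D}\frac{\log|S_{m_1\times\cdots\times m_D}|}{m_1\cdots m_D}.
\end{equation}
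Logarithms are to base $2$. The limit exists and equals the infimum by
subadditivity (see~\cite{KZ}).

Calkin and Wilf~\cite{CW} bounded the capacity of the hard-square constraint
from below by applying a Rayleigh quotient to the symmetric transfer matrix of
a strip (see also~\cite{MP}). Louidor and Marcus~\cite{LM} replaced the all-ones
test vector of~\cite{CW} by a product of local weights, and extended the method
to constraints that are not of finite type (see also~\cite{Thesis}). Their main
theorem expresses the resulting bound through two weighted graphs. Most of its
proof lies in \cite[Lemma~1]{LM}, which compares arrays of height $\mu+k\alpha$
with paths in such a graph; here $\mu$ and $\alpha$ are parameters of the
weights. The two do not correspond exactly, because the first $\mu$ rows of an
array must satisfy the constraint, whereas the initial memory of a path is
arbitrary. The lemma therefore uses one many-to-one correspondence for paths of
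length $k$ and another for paths of length $k+\lceil\mu/\alpha\rceil$, and
bounds the discrepancy in each.

We leave those $\mu$ rows out of the array and sum over the initial memory
inside the test vector. The required comparison then follows from the
distributive law. The contributions of this paper are:
\begin{enumerate}
\item A short proof of \cite[Theorem~1]{LM}, for the same matrices and all
values of the parameters, including its extension to constraints that are not
axial products.
\item A derivation of the version for vertex-constrained strips,
\cite[Theorem~2]{LM}, by the same argument and without recoding the constraint.
\item A short proof of the formula $\capac(\CHG(2)^{\otimes D})=2^{-D}$,
\cite[Theorem~4]{LM}.
\end{enumerate}

Apart from~\cite{CW,LM}, the closest earlier work is that of Chan and
Rechnitzer~\cite{CR}. Following Baxter~\cite{Baxter}, they take the entries of
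the test vector to be traces of matrix products, and so evaluate a Rayleigh
quotient exactly on a cylinder. Their bound is formulated for constraints given
by a rule on the faces of the lattice, and involves different matrices from
those of~\cite{LM}. Our vector is a free-boundary analog of theirs
(Remark~\ref{rem:mps}). What is added here is the observation that such a vector
yields the matrices of~\cite{LM} directly. Bounds of another kind, obtained by
reflecting and gluing cubes, appear in~\cite{Bui}.

\section{Framework.}

In this section we fix terminology and state the facts about matrices that are
used later. Graphs are finite and directed, and may have loops and parallel
edges. An edge $e$ runs from $\sigma(e)$ to $\tau(e)$, and the length of a path
is its number of edges. A graph is \emph{symmetric} if its adjacency matrix is.
A presentation is \emph{deterministic} if the edges leaving any one vertex have
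distinct labels. If a deterministic presentation has $N$ vertices, then each
nonempty word of the constraint is generated by at least one path and by at
most $N$.

The \emph{edge constraint} of a graph is the set of its paths, read as words
over its edge set. The \emph{vertex constraint} of a graph without parallel
edges is the set of the vertex sequences of its paths, single vertices included.

Let $S$ be a $2$-dimensional constraint. Its \emph{horizontal strip}
$\Hs_m(S)$ is $\bigcup_n S_{m\times n}$, where each array is read as a word of
columns. Its \emph{vertical strip} $\Vs_n(S)$ is $\bigcup_m S_{m\times n}$,
where each array is read as a word of rows. Following~\cite{LM}, $S$ has
\emph{symmetric horizontal edge-constrained} (resp.\ \emph{vertex-constrained})
\emph{strips} if every $\Hs_m(S)$ is the edge (resp.\ vertex) constraint of a
symmetric graph.

For a nonnegative square matrix $M$, let $\lambda(M)$ be its Perron eigenvalue,
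which is its spectral radius, and let $\|M\|$ be the sum of its entries. We use
two textbook facts~\cite{HJ}. The first is Gelfand's formula, with the
accompanying inequality:
\begin{equation}\label{eq:gelfand}
\lambda(M)=\lim_{k\to\infty}\|M^k\|^{1/k},\qquad
\lambda(M)^k\le\|M^k\|\quad(k\ge1).
\end{equation}
The second is Rayleigh's inequality: if $M$ is also symmetric, then
\begin{equation}\label{eq:rayleigh}
\tp{\by}M^p\by\le\lambda(M)^p\,\tp{\by}\by
\end{equation}
for every real vector $\by$ and positive integer $p$.

\section{Symmetric edge-constrained strips.}\label{sec:edge}

In this section we prove the main theorem. Let $S$ be a $2$-dimensional
constraint with symmetric horizontal edge-constrained strips, and let
$G=(V,E)$ be a graph such that every row of every array in $S$ is a path in
$G$. In \cite[Theorem~1]{LM}, $S=T\otimes\E$ and $G$ is the graph defining the
edge constraint $\E$. If $S$ is not of this form, one takes for $G$ the graph
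defining $\Hs_1(S)$. For $\Gamma\in S_{m\times n}$, let
$\sigma(\Gamma),\tau(\Gamma)\in V^m$ list the initial and the terminal vertices
of the rows of $\Gamma$, from top to bottom.

Let $G_m$ be a symmetric graph defining $\Hs_m(S)$, and let $H_m$ be its
adjacency matrix. The paths of length $n$ in $G_m$ are the arrays of
$S_{m\times n}$, so $\|H_m^n\|=|S_{m\times n}|$. As in~\cite{LM}, each vertex
$u$ of $G_m$ determines a word $\bar u\in V^m$. Indeed, unless $u$ is isolated,
symmetry gives it both incoming and outgoing edges. If a column $c$ enters $u$
and a column $c'$ leaves $u$, then $cc'\in S$, so $\tau(c)=\sigma(c')$. This
word is therefore independent of $c$ and $c'$, and we call it $\bar u$. For
isolated $u$, choose $\bar u$ arbitrarily. Given a real function $x$ on $V^m$,
let $\bx$ be the vector with entries $\bx_u=x(\bar u)$. Then, for $n\ge1$,
\begin{equation}\label{eq:form}
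\tp{\bx}H_m^n\bx=\sum_{\Gamma\in S_{m\times n}}x(\sigma(\Gamma))\,x(\tau(\Gamma)).
\end{equation}

We next recall the matrices of~\cite{LM}. Fix integers $\mu\ge0$ and
$\alpha\ge1$ and a function $\phi:V^{\mu+\alpha}\to[0,\infty)$. Let $\G_n$ be a
deterministic presentation of $\Vs_n(S)$, with $N_n$ vertices. The weighted
graph $\I_n$ has a vertex $(f,v,l)$ for every vertex $v$ of $\G_n$ and all
$f,l\in V^\mu$. Each path of length $\alpha$ in $\G_n$, running from $v$ to
$v'$ and generating an array $\Delta$, contributes for all $f,l$ an edge
\[
(f,v,l)\longrightarrow(f',v',l')\qquad\text{of weight}\qquad
\phi\bigl(f\,\sigma(\Delta)\bigr)\,\phi\bigl(l\,\tau(\Delta)\bigr),
\]
where $f'$ and $l'$ are the last $\mu$ letters of the concatenations
$f\,\sigma(\Delta)$ and $l\,\tau(\Delta)$. Let $A_n$ be the weighted adjacency
matrix of $\I_n$. Thus $\|A_n^k\|$ is the total weight of the paths of length
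$k$ in $\I_n$, the weight of a path being the product of those of its edges.

Now let $k\ge1$ and $m=k\alpha$. The test vector of~\cite{LM} is given by
\[
z(w_0w_1\ldots w_{\mu+m-1})=\prod_{i=0}^{k-1}
\phi(w_{i\alpha}\ldots w_{i\alpha+\mu+\alpha-1}).
\]
Ours is obtained from it by summing out the first $\mu$ letters:
\begin{equation}\label{eq:x}
x(w)=\sum_{f\in V^\mu}z(fw),\qquad w\in V^m.
\end{equation}
Note that $x$ does not depend on $n$.

\begin{lemma}\label{lem:main}
For $m=k\alpha$, the function $x$ in~\eqref{eq:x}, and every $n\ge1$,
\[
\tp{\bx}H_m^n\bx\;\le\;\|A_n^k\|\;\le\;N_n\,\tp{\bx}H_m^n\bx .
\]
\end{lemma}

\begin{proof}
A path of length $k$ in $\I_n$ amounts to three independent choices: a path
$\gamma$ of length $m$ in $\G_n$, and the two initial words $f,l\in V^\mu$. If
$\gamma$ generates the array $\Gamma_\gamma$, the weight of this path is
$z(f\,\sigma(\Gamma_\gamma))\,z(l\,\tau(\Gamma_\gamma))$. Summing over $f$ and
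$l$ gives
\begin{equation}\label{eq:identity}
\|A_n^k\|=\sum_\gamma x(\sigma(\Gamma_\gamma))\,x(\tau(\Gamma_\gamma)).
\end{equation}
This is the sum of nonnegative terms in~\eqref{eq:form}, with each
$\Gamma\in S_{m\times n}$ counted at least once and at most $N_n$ times.
\end{proof}

The bound of Louidor and Marcus follows.

\begin{theorem}\label{thm:edge}
Let $S$, $\mu$, $\alpha$, $\phi$ and $A_n$ be as above. For all positive
integers $p$ and $q$,
\begin{equation}\label{eq:main}
\lambda(A_{2q+p})\le 2^{\,p\alpha\,\capac(S)}\,\lambda(A_{2q}).
\end{equation}
Hence, whenever the right-hand side below is defined,
\[
\capac(S)\ge\frac{\log\lambda(A_{2q+p})-\log\lambda(A_{2q})}{p\alpha}.
\]
\end{theorem}

\begin{proof}
Let $m=k\alpha$ and $N=N_{2q+p}$. By Lemma~\ref{lem:main},
and by~\eqref{eq:rayleigh} with $\by=H_m^q\bx$,
\[
\|A_{2q+p}^k\|\le N\,\tp{\bx}H_m^{2q+p}\bx
\le N\lambda(H_m)^p\,\tp{\bx}H_m^{2q}\bx
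\le N\lambda(H_m)^p\,\|A_{2q}^k\|.
\]
Since $\lambda(H_m)^m\le\|H_m^m\|=|S_{m\times m}|$, taking $k$th roots gives
\[
\|A_{2q+p}^k\|^{1/k}\le N^{1/k}\,|S_{m\times m}|^{p\alpha/m^2}\,\|A_{2q}^k\|^{1/k}.
\]
As $k\to\infty$, this becomes~\eqref{eq:main},
by~\eqref{eq:cap} and~\eqref{eq:gelfand}.
\end{proof}

\begin{remark}
The proof uses the hypothesis on $\Hs_m(S)$ only for large $m$. It uses
determinism only to bound the number of paths that generate one array, so any
presentation for which this number is bounded will do.
\end{remark}

\begin{remark}\label{rem:mps}
Let $P_b$, $b\in V^\alpha$, be any nonnegative square matrices of a common size.
In the definition of $\I_n$, let $f,l,f',l'$ range over their indices, and give
the edge the weight $P_{\sigma(\Delta)}(f,f')\,P_{\tau(\Delta)}(l,l')$. Summing
over the two index sequences of a path gives~\eqref{eq:identity} with
$x(b_1\ldots b_k)=\|P_{b_1}\cdots P_{b_k}\|$, so Theorem~\ref{thm:edge} remains
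true. The case treated above is $P_b(f,f')=\phi(fb)$ if $f'\in V^\mu$ is a
suffix of $fb$, and $P_b(f,f')=0$ otherwise. In this form, $x$ is a matrix
product vector of the kind used in~\cite{Baxter,CR}, with the sum of the entries
in place of the trace.
\end{remark}

\begin{remark}
It is also noted in~\cite{LM} that the upper bound of~\cite{CW} applies to
these constraints. To see this, let $C$ be the adjacency matrix of the subgraph
of $\G_{2q}$ formed by the edges whose labels are closed paths of $G$. A closed
path of length $2q$ in $G_m$ is an array with $\sigma(\Gamma)=\tau(\Gamma)$, so
it is generated by a path in this subgraph. The eigenvalues of $H_m$ are real,
hence $\lambda(H_m)^{2q}\le\operatorname{trace}H_m^{2q}\le\|C^m\|$. Also
$2^{m\,\capac(S)}\le\lambda(H_m)$, by~\eqref{eq:cap} and~\eqref{eq:gelfand}.
Letting $m\to\infty$ gives $\capac(S)\le\log\lambda(C)/(2q)$.
\end{remark}

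\section{Symmetric vertex-constrained strips.}

In this section $S$ has symmetric horizontal vertex-constrained strips, and
$V\subseteq\Sigma$ is the vertex set of the graph defining $\Hs_1(S)$. For an
array $\Gamma\in S$, we now let $\sigma(\Gamma)$ and $\tau(\Gamma)$ be its first
and last columns. Given $\mu$, $\alpha$, $\phi$ and a deterministic presentation
of $\Vs_n(S)$, with $n\ge2$, let $\hat A_n$ be the matrix that the construction
of Section~\ref{sec:edge} produces with these $\sigma$ and $\tau$. This is the
matrix of \cite[Theorem~2]{LM}. There each row is first rewritten as the path of
its pairs of adjacent letters, and the ends of that path are the first and last
letters of the row.

\begin{theorem}\label{thm:vertex}
For all positive integers $p$ and $q$,
\[
\lambda(\hat A_{2q+p+1})\le 2^{\,p\alpha\,\capac(S)}\,\lambda(\hat A_{2q+1}).
\]
\end{theorem}

\begin{proof}
Let $H_m$ be the adjacency matrix of the symmetric graph defining $\Hs_m(S)$.
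The vertices of this graph are words in $V^m$, and we put $\bx_u=x(u)$. Its
paths of length $n-1$ are the arrays $\Gamma\in S_{m\times n}$, each running
from $\sigma(\Gamma)$ to $\tau(\Gamma)$. Thus~\eqref{eq:form} holds with
$H_m^{n-1}$ in place of $H_m^n$, and therefore so does Lemma~\ref{lem:main},
for $\hat A_n$. The proof of Theorem~\ref{thm:edge} now applies, using
$\lambda(H_m)^{m-1}\le\|H_m^{m-1}\|=|S_{m\times m}|$ in the last step.
\end{proof}

\section{An exact capacity.}

This section is independent of the preceding two. The lower bound below, and
the division of words into two phases, are from~\cite{LM}. Their upper bound
counts the connected components of a graph associated with each choice of
phases. We instead reduce the dimension by one.

\begin{theorem}
For every $D\ge1$, the capacity $c_D$ of $\CHG(2)^{\otimes D}$ is $2^{-D}$.
\end{theorem}

\begin{proof}
Divide a cube of even side $n$ into $(n/2)^D$ cubes of side $2$, and fill each
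with either of the two checkerboard patterns of signs. Every axis-parallel line
is then a concatenation of pairs $(a,-a)$, so it lies in $\CHG(2)$. Hence
$c_D\ge2^{-D}$.

For the upper bound, let $n=2k+1$ and $a_0\ldots a_{n-1}\in\CHG(2)$. The sums
$s_j=a_0+\cdots+a_{j-1}$, $0\le j\le n$, differ from one another by at most
$2$, so they lie in $\{t-1,t,t+1\}$ for some integer $t$. Since
$s_j\equiv j\pmod 2$, we have $s_j=t$ whenever $j\equiv t\pmod 2$. Thus
$a_{2i+1}=-a_{2i}$ for all $0\le i<k$ if $t$ is even, and
$a_{2i+1}=-a_{2i+2}$ for all $0\le i<k$ if $t$ is odd. The word is therefore
determined by its letters in even positions and one further bit.

Let $M_D$ be the number of cubes of side $n$ in $\CHG(2)^{\otimes D}$, and put
$M_0=2$ and $c_0=1$. Such a cube is determined by its $k+1$ slices with even
first coordinate, together with one bit for each of the $n^{D-1}$ lines in the
first direction. So
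\[
M_D\le 2^{n^{D-1}}M_{D-1}^{\,k+1}.
\]
Taking logarithms, dividing by $n^D$ and letting $k\to\infty$ gives
$c_D\le c_{D-1}/2$. By induction, $c_D\le2^{-D}$.
\end{proof}

\end{document}
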